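\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\tU}{\widetilde{\mathrm U}^{\imath}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[Affine $\imath$-quantum groups and $\sigma$-quiver varieties]
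{Equivariant K-theory of $\sigma$-quiver varieties and affine $\imath$-quantum groups of type ADE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every quasi-split Satake diagram of type ADE and every framing, we construct a homomorphism from the affine $\imath$-quantum group to the equivariant K-group, modulo torsion, of the Steinberg variety of a $\sigma$-quiver variety of orthogonal type. Such homomorphisms were known in type AIII, where they come from isotropic flag varieties. As an application, we prove Li's conjecture for all these varieties. An example in type $E_8$ shows that the conjecture fails without the orthogonality assumption.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quantum symmetric pairs}
Let $\mathfrak g$ be a simple Lie algebra of type ADE, with Dynkin diagram $I$ and Cartan matrix $(c_{ij})$. A quasi-split Satake diagram is a pair $(I,\tau)$, where $\tau$ is an involution of the diagram, possibly trivial. It determines the involution $e_i\leftrightarrow f_{\tau i}$ of $\mathfrak g$, whose fixed subalgebra we denote by $\mathfrak k$. The $\imath$-quantum group of Letzter \cite{Le} is a deformation of $\mathrm U(\mathfrak k)$. Its affine version $\tU$ belongs to the family studied by Kolb \cite{Ko}. Drinfeld presentations of $\tU$ are now available for all $(I,\tau)$ \cite{LW,LWZ1,LWZ2,LPWZ}.

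\subsection{Geometric realizations}
Ginzburg and Vasserot \cite{GV} realized affine quantum groups of type A in the K-theory of Steinberg varieties. Nakajima \cite{Na01} extended this to type ADE by replacing flag varieties with quiver varieties.

For $\imath$-quantum groups the first step was taken by Fan, Ma and Xiao \cite{FMX}. They treated the finite type algebra for $I=A_{2n}$ and $\tau\ne\mathrm{id}$, using isotropic flags. Su and Wang \cite{SW} and Luo, Su and Xu \cite{LSX} then obtained the affine algebras for $I=A_{2n-1}$ and $I=A_{2n}$ with $\tau\neq\mathrm{id}$. Unequal parameters are treated in \cite{LXY}, and equivariant homology in \cite{SY}. All these diagrams are of type AIII.

The expected analogues of quiver varieties are Li's $\sigma$-quiver varieties \cite{Li19}. They are the fixed loci $X$ of symplectic involutions of Nakajima varieties. Li conjectured that $\mathrm U(\mathfrak k)$ maps nontrivially to the top Borel--Moore homology of the Steinberg variety $\cZ$ of $X$. In type AIII this was studied for flag varieties in \cite{FMX,Li21}, and with constructible functions by Xiong \cite{Xi}. Su and Wang \cite[\S1.4]{SW} ask whether the K-theoretic construction extends to $\sigma$-quiver varieties and all quasi-split ADE types.

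Li \cite{Li19} and Nakajima \cite{Na25} use stable envelopes to let twisted Yangians act on the cohomology of $X$. That method needs a compatible polarization, whose existence is open in several types, and \cite{Na25} leaves K-theory aside. The constructions of \cite{SSWX} concern Coulomb branches and shifted algebras.

\subsection{Main results}
The involution defining $X$ depends on $(I,\tau)$, on a framing space $W$ with a bilinear form, and on a sign. If $\tau$ has a fixed vertex, exactly one of the two signs is of \emph{orthogonal type} (Definition \ref{def:orth}). Otherwise both are. Let $G$ be the identity component of the isometry group of $W$. Let $\underline K(\cZ)$ be the quotient of $K^{G\times\C^*}(\cZ)\otimes\C(q^{1/2})$ by its $R(G)$-torsion.

\medskip
\noindent\textbf{Theorem} (Theorems \ref{thm:main}, \ref{thm:Li} and Proposition \ref{prop:E8}).
\emph{Let $(I,\tau)$ be any quasi-split Satake diagram of type ADE, and let $X$ be a $\sigma$-quiver variety of orthogonal type with arbitrary framing.}
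\begin{itemize}
\item[(a)] \emph{There is an algebra homomorphism $\tU\to\underline K(\cZ)$ that sends the Drinfeld generators $B_{i,r}$, up to signs, to line bundles on smooth Lagrangian correspondences $\cB_i\subset X\times X$.}
\item[(b)] \emph{The signed cycles $[\cB_i]$ define an algebra homomorphism $\mathrm U(\mathfrak k)\to H_{\rm top}(\cZ)$. It is nontrivial whenever $W\ne0$ and $X\ne\emptyset$.}
\end{itemize}
\emph{For the other sign, there is a two-dimensional $X$ of type $E_8$ for which every homomorphism $\mathrm U(\mathfrak k)\to H_{\rm top}(\cZ)$ vanishes on $\mathfrak k$.}
\medskip

Part (a) answers the question of Su and Wang, and part (b) is Li's conjecture. When $I=A_{2n}$, $\tau\ne\mathrm{id}$ and $W$ sits at an end vertex, $X$ is the cotangent bundle of an isotropic flag variety \cite[Theorem 6.2.1]{Li19}. There is then no torsion, and we are in the setting of \cite{FMX,LSX}.

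We do not know whether the torsion quotient in (a) is necessary; it also appears in \cite{Na01}. We make no K-theoretic claim for the other sign, and we do not revisit the coideal structure considered in \cite{FMX}.

The proofs for flag varieties rest on a faithful polynomial representation, which is not available here. Instead we identify chains of correspondences with composition series of modules over the preprojective algebra. This gives the quadratic relations, and the Serre relations in top degree. An algebraic argument and the Riemann--Roch theorem then give the Serre relations in K-theory.

Several ideas are borrowed. Separating the diagonal from its complement is Nakajima's method \cite{Na98,Na01}, and counting composition series is Lusztig's \cite{Lu91}. Our kernels are those of shuffle algebras \cite{En}. The passage from rational to trigonometric formulas is in the spirit of \cite{GT}. Correspondences like $\cB_i$ occur in \cite{Xi} for type AIII, and the advantage of orthogonal groups was noticed for flags in \cite{LSX}.

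\subsection{Organization}
Section 2 constructs the correspondences and the line bundles on them. Section 3 recalls $\tU$ and proves (a). Section 4 treats Li's conjecture. The relations needed in both sections are collected in Proposition \ref{prop:rel}, which is proved in the appendix.

\section{Convolution algebra of a $\sigma$-quiver variety}

We write $i\sim j$ if $c_{ij}=-1$, and $[n]=(q^n-q^{-n})/(q-q^{-1})$. A vertex is \emph{fixed} if $\tau i=i$. The simple modules of the preprojective algebra are denoted by $S_i$, and their dimension vectors by $\alpha_i$.

\subsection{Quiver varieties}
Let $W$ be an $I$-graded vector space. A framed representation $x=(V,B,a,b)$ consists of an $I$-graded space $V$, maps $B$ along the arrows of the double quiver, and graded maps $a:W\to V$, $b:V\to W$, satisfying the moment map equation. It is stable if $\ker b$ contains no nonzero $B$-invariant subspace. Stable representations of all dimensions form the Nakajima variety $\M=\M(W)$. It is smooth and symplectic, with a projective map $\pi:\M\to\M_0$ to an affine variety.

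The group $\C^*$ scales $B,a,b$ by its character $q$, so the symplectic form $\omega$ takes values in $q^2$. We pass to a double cover, so that $q^{1/2}$ is a character.

As in \cite{Lu98}, stability embeds $V$ in the space $\mathbf I$ of $W$-valued functions on paths, by $v\mapsto(bB_\gamma v)_\gamma$. A point of $\M$ is thus determined by the subspace $V\subset\mathbf I$ and the map $a:W\to\mathbf I$, and the same holds in families. Points with the same $a$ are closed under intersection and sum. We write $y\subset x$ if $x,y$ have the same $a$ and $V(y)\subset V(x)$. Then $x/y$ is a module over the preprojective algebra, and $\pi(x)=\pi(y)$.

The Hecke correspondence $\fP_i^{(n)}=\{y\subset x: x/y\cong S_i^{n}\}$ is smooth and Lagrangian in $\M\times\M$ \cite[Theorem 5.7]{Na98}, \cite[\S5.3]{Na01}. Put $\fP_i=\fP_i^{(1)}$, and let $\cL=x/y$ be its tautological line bundle.

On $\M$ there is a complex
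\[
q^{-1}V_i\longrightarrow U_i\longrightarrow qV_i,\qquad U_i=W_i\oplus\textstyle\bigoplus_{j\sim i}V_j,
\]
whose first map is injective. Let $C_i=U_i-[2]V_i$ be its class, $r_i$ the rank of $C_i$, and $k_i(x)$ the dimension of the cokernel of the second map. Inside the bundle of line quotients $\cL$ of $V_i$, the variety $\fP_i$ is the zero scheme of the map $U_i/q^{-1}V_i\to q\cL$. It has the expected dimension, so
\begin{equation}\label{eq:TP}
T\fP_i-T_x\M=-q\cL C_i^*-1 .
\end{equation}
The points $y\subset x$ with quotient $S_i$ form a space $\PP^{k_i(x)-1}$. The points $y'\supset x$ with quotient $S_i$ form a space $\PP^{k_i(x)+r_i(x)-1}$.

\begin{lemma}\label{lem:clean}
Let $L_k\subset X_{k-1}\times X_k$, $1\le k\le r$, be smooth Lagrangian correspondences. Let $Z$ be their fibre product, $\rho:Z\to X_0\times X_r$ the projection, and $d=\frac12(\dim X_0+\dim X_r)$. At each point, $\dim TZ=d+\dim\ker d\rho$. Where $Z$ is smooth, the excess bundle is $q^2(\ker d\rho)^*$. In particular, the intersection is transversal where $\rho$ is unramified.
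\end{lemma}

\begin{proof}
The expected dimension of $Z$ is $d$. The cokernel of $\bigoplus TL_k\to\bigoplus_{0<k<r}TX_k$ is dual, by $\omega$, to the space of $(t_1,\dots,t_{r-1})$ with $(t_{k-1},t_k)\in TL_k$ for all $k$, where $t_0=t_r=0$. This space is $\ker d\rho$.
\end{proof}

\subsection{The involution}
We recall the construction of \cite[\S\S2--4]{Li19}; see also \cite{Na03,Na25}. Let $i\mapsto i^*$ be the diagram involution defined by the longest element $w_0$ of the Weyl group, and put $\mathsf ai=\tau(i^*)$. Let $\Sigma$ be the composite of the reflection functor for $w_0$, transposition, and relabelling by $\mathsf a$.

These operations are built from cokernels and duals. Hence $\Sigma$ is an additive contravariant functor on families of stable framed representations. It gives a $\C^*$-equivariant symplectic isomorphism $\M(W)\to\M(W^\dagger)$, where $W_k^\dagger=W^*_{\mathsf ak}$, and its square only rescales the spaces $W_k$.

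There are therefore constants $\gamma_k$, depending only on $(I,\tau)$, with the following property. Let $c=\pm1$. Suppose that $W$ has a nondegenerate form which pairs $W_k$ with $W_{\mathsf ak}$ and satisfies $(w,w')=c\gamma_k(w',w)$ for $w\in W_k$. Then the identification $W^\dagger=W$ turns $\Sigma$ into a symplectic involution $\sigma$ of $\M$. We call $c$ the \emph{sign}, and put
\[
X=X(W)=\M^\sigma,\qquad \cZ=X\times_{\M_0}X .
\]
The variety $X$ is smooth and symplectic, and its components may have different dimensions. The group $G\times\C^*$ acts on it, and $K^{G\times\C^*}(\cZ)$ is an algebra under convolution \cite{CG}. We identify classes on $X$ with classes on the diagonal. Three properties of $\sigma$ will be used.

\smallskip
\emph{Direct sums.} The involution is compatible with orthogonal sums of framings of the same sign. For any $W_1$, the space $W_1\oplus W_1^\dagger$ has a hyperbolic form of each sign. The two involutions differ by the action of $(1,-1)$, and both fix $z\oplus\Sigma z$ for every $z\in\M(W_1)$.

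\smallskip
\emph{Tautological classes} (compare \cite[\S4.6]{VV}). The reflection at $i$ replaces $V_i$ by $V_i+q^{-1}C_i$, hence $C_j$ by $C_j-q^{-1}[c_{ij}]C_i$. These substitutions form the Burau representation. In it the lift of $w_0$ acts by $C_i\mapsto-q^{-h}C_{i^*}$, where $h$ is the Coxeter number. From now on we twist all $V_i$ and $W_i$ by $q^{-h/2}$. Then
\begin{equation}\label{eq:dual}
\sigma^*C_{\tau i}=-C_i^*,\qquad \sigma^*V_{\tau i}+V_i^*\ \text{is pulled back from a point.}
\end{equation}

\emph{Inclusions.} A morphism of stable representations which is the identity on $W$ is injective. So $y\subset x$ implies $\sigma x\subset\sigma y$, also in families, and $\sigma$ exchanges intersections and sums. By \eqref{eq:dual}, we have $\dim\sigma y/\sigma x=\tau\dim x/y$, and $\sigma y/\sigma x\cong\cL^{-1}$ on $\fP_i$. Two consequences follow. First,
\begin{equation}\label{eq:k}
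k_{\tau i}(\Sigma x)=k_i(x)+r_i(x).
\end{equation}
Second, if $y,y'$ have the same $a$, then comparison with $y\cap y'$ gives
\begin{equation}\label{eq:comp}
V_i(y)=V_i(y')\iff V_{\tau i}(\sigma y)=V_{\tau i}(\sigma y').
\end{equation}

Let $i$ be fixed, and suppose $y\subset\sigma y$ with $\sigma y/y\cong S_i^2$. The points strictly between $y$ and $\sigma y$ form a $\sigma$-stable projective line, which we call an \emph{$i$-line}.

\begin{lemma}\label{lem:type}
Let $i$ be fixed. For one of the two signs, $\sigma$ acts nontrivially on every $i$-line, for every framing. For the other sign it acts trivially on every $i$-line.
\end{lemma}

\begin{proof}
Take two $i$-lines for framings of the same sign, given by $y_1$ and $y_2$. The points between $y_1\oplus y_2$ and $\sigma y_1\oplus\sigma y_2$ are the subspaces of $\C^2\oplus\C^2$. On them $\sigma$ is an algebraic order-reversing involution. It is therefore the polarity of a symmetric or skew form, for which the two summands are orthogonal. On each line, $\sigma$ is trivial exactly when this form is skew. So the behaviour depends only on the sign.

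Choose $z'\subset z$ with quotient $S_i$, for some framing $W_1$. The $i$-line given by $y=z'\oplus\Sigma z$ has the two fixed points $z\oplus\Sigma z$ and $z'\oplus\Sigma z'$. The element $(1,-1)$ acts on it as the nontrivial involution with these fixed points. Hence the two signs behave oppositely.
\end{proof}

A fixed vertex is called \emph{orthogonal} for the first sign in the lemma. Other vertices are called orthogonal for both signs.

\subsection{Hecke correspondences}
For a dimension vector $\nu$, let $\cB(\nu)\subset X\times X$ be the scheme of pairs $(x,x')$ with the same $a$ such that $y=x\cap x'$ is a subbundle and $\dim x/y=\nu$. On it $\sigma y=x+x'$, so
\[
\sigma y/y=x/y\oplus x'/y,\qquad \dim x'/y=\tau\nu .
\]
Put $\cB_i=\cB(\alpha_i)$, and let $p:\cB_i\to X$ be the first projection. The transpose of $\cB_i$ is $\cB_{\tau i}$. On $\cB_i$ we have $x/y=\cL$ and $x'/y=\cL^{-1}$. Therefore
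\begin{equation}\label{eq:shift}
C_j(x')=C_j(x)+[c_{ij}]\cL-[c_{\tau i,j}]\cL^{-1}\qquad\text{on }\cB_i .
\end{equation}

For a word $\bi=(i_1,\dots,i_r)$, put $\nu=\sum\alpha_{i_k}$. Let $\cB_\bi$ be the scheme of chains $(x^0,\dots,x^r)$ with $(x^{k-1},x^k)\in\cB_{i_k}$, and let $\cL_1,\dots,\cL_r$ be its line bundles. Let $\cB_\bi^\circ$ be the open part where $N=x^0/(x^0\cap x^r)$ has the largest possible dimension $\nu$.

\begin{lemma}\label{lem:chain}
The scheme $\cB_\bi^\circ$ is the scheme over $\cB(\nu)$ of composition series $N=N_0\supset\dots\supset N_r=0$ with $N_{k-1}/N_k\cong S_{i_k}$. Moreover $\cL_k=N_{k-1}/N_k$.
\end{lemma}

\begin{proof}
Let $(x,x')\in\cB(\nu)$, $y=x\cap x'$, and $y\subset u\subset x$. Since $x\subset\sigma u\subset\sigma y$, we have $\sigma u=x+u'$ for a unique $u'$ with $y\subset u'\subset x'$. Comparing ranks gives $\sigma u'=x'+u$. The point $u+u'$ is fixed, because its image is $(x+u')\cap(x'+u)=u+u'$. A composition series $(u_k/y)$ thus gives the chain $x^k=u_k+u_k'$.

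Conversely, take a chain in $\cB_\bi^\circ$ and put $u_k=x^0\cap\dots\cap x^k$. Each step lowers the dimension by at most $\alpha_{i_k}$, and the total drop is $\nu$. So the $u_k$ are subbundles and give a composition series. The same applies from the other end. The subbundle $x^k\cap\dots\cap x^r$ lies in $x^r\cap\sigma u_k=u_k'$ and has the same rank. Thus $x^k$ contains $u_k+u_k'$. Both points are fixed, so they are equal.
\end{proof}

Let $(x,x')\in\cB_j$ and $(x_0,x_0')\in\cB_j$, for framings $W$ and $W_0$ of the same sign. Then $(x\oplus x_0,x'\oplus x_0')\in\cB(2\alpha_j)$. By the lemma, the fibre of $\cB_j$ over $x\oplus x_0$ contains a projective line through $x'\oplus x_0$ and $x\oplus x'_0$. We call it the \emph{joining line}.

\begin{prop}\label{prop:B}
Let $i$ be orthogonal. Then $\cB_i$ is a smooth closed Lagrangian subvariety of $X\times X$, contained in $\cZ$, and
\[
T_i:=T\cB_i-p^*TX=-q\cL C_i^*-1+E_i,\qquad
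E_i=\begin{cases}q^2\cL^2&\text{if }\tau i=i,\\ -\beta_i\,q\cL^2&\text{if }\tau i\ne i.\end{cases}
\]
Here $\beta_i=0$ unless $i\sim\tau i$, in which case $\{\beta_i,\beta_{\tau i}\}=\{0,1\}$. If $\beta_i=0$, then $\cB_i$ is isomorphic to $\cG_i=\fP_i\times_\M X$. If $\beta_i=1$, it is the divisor of a transversal section of $q\cL^2$ on $\cG_i$.
\end{prop}

\begin{proof}
Consider the scheme of triples $y\subset x\subset y'$ in $\M$ with quotients $S_i$ and $S_{\tau i}$. It is smooth by Lemma \ref{lem:clean} if $\tau i\ne i$, and it is a $\PP^1$-bundle over $\fP_i^{(2)}$ otherwise. The scheme $\cG_i$ is the fixed scheme of $(y,x,y')\mapsto(\sigma y',\sigma x,\sigma y)$ on it, so $\cG_i$ is smooth. Similarly, for $\tau i\ne i$ the scheme $\cB(n\alpha_i)$ is smooth. It is the fixed scheme of $\sigma\times\sigma$ on the scheme of triples $x\supset y\subset x'$ with quotients $S_i^n$ and $S_{\tau i}^n$.

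A point of $\cB_i$ is a point $(y,x)$ of $\cG_i$ together with a $\sigma$-fixed complement $x'/y$ of $x/y$ in $\sigma y/y$. For fixed $i$ there is exactly one complement, the second fixed point of the $i$-line. For $c_{i,\tau i}=0$ there is also exactly one. For $i\sim\tau i$, the scheme $\cB_i$ is the zero scheme of the arrow $t:\cL^{-1}\to q\cL$ of the module $\sigma y/y$. In this case each component of $\cB_i$ has codimension $\beta\in\{0,1\}$ in $\cG_i$. In all cases $\cB_i$ is proper over $X$. It is isotropic, because the pullbacks of $\omega$ by $x$, $y$ and $x'$ agree.

The excess bundle of the fibre product $\cG_i$ is $q^2$ times the dual of
\[
\{\theta\in T_x\M:\ \sigma\theta=-\theta,\ (0,\theta)\in T\fP_i\}.
\]
Such a vector $\theta$ moves only the subspace $V_i\subset\mathbf I$, while $\sigma\theta$ moves only $V_{\tau i}$. So this space is zero if $\tau i\ne i$. If $\tau i=i$, it contains the tangent line $\cL^{-2}$ of the $i$-line.

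Let $e$ be the excess rank minus the codimension of $\cB_i$ in $\cG_i$, and let $e'$ be the same number for the transposed pair. We compute $\dim\cB_i$ from both projections, using \eqref{eq:TP}, \eqref{eq:dual} and \eqref{eq:shift}. This gives
\[
2\dim\cB_i=\dim_xX+\dim_{x'}X-c_{i,\tau i}+e+e'.
\]
If $c_{i,\tau i}=2$, then $e,e'\geq1$, and isotropy forces $e=e'=1$. If $c_{i,\tau i}=0$, then $e=e'=0$. If $c_{i,\tau i}=-1$, then $e+e'=-1$, because $X$ has even dimension. Thus $\cB_i$ is Lagrangian, and the formula for $T_i$ holds on each component.

It remains to study $\beta$ when $i\sim\tau i$. We have $\beta=1$ at a point exactly when $dt\ne0$ there. This condition is unchanged by adding a summand $x_0\in X(W_0)$. Indeed, the involution $(1,-1)$ preserves $t$ and has fixed locus $\M(W)\times\M(W_0)$. Joining lines now show that $\beta$ has the same value $\beta_i$ at all points, for all framings of the given sign.

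Suppose $\beta_i=0$. Then $t$ vanishes on every component of $\cG_i$ on which it has a zero. For $(y,x)\in\cG_i$, the point $(y\oplus x,x\oplus x)$ lies on a line in $\cG_i$ on which $\cL$ is ample. So $t$ has a zero on this line, and therefore $t(y,x)=0$.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $i$ be fixed and orthogonal, and put $\epsilon_i=(-1)^{k_i}$.
\begin{itemize}
\item[(a)] The function $\epsilon_i$ is locally constant on $X$, and $p_*[\cB_i]=\frac12(1-\epsilon_i)[X]$.
\item[(b)] On $\cB_i$ we have $k_i(x)=k_i(x')$. On $\cB_j$ we have $\epsilon_i(x')=(-1)^{c_{ij}}\epsilon_i(x)$.
\item[(c)] All fixed vertices are orthogonal.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $r_i=0$, the map $p$ has relative dimension zero. Its fibre over $x$ is $\PP^{k-1}$ with $k=k_i(x)$, and $T_i$ restricts there to $\mathcal O(2)-1$. By the excess intersection formula, the degree of $p$ is the coefficient of $H^{k-1}$ in $(1+H)^k/(1+2H)$. This coefficient is $\frac12(1-(-1)^k)$.

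(b) On $\cB_i$, both numbers equal $k_i(x\cap x')+1$. Next choose $z'\subset z$ with quotient $S_j$, and put $x_0=z\oplus\Sigma z$ and $x_0'=z'\oplus\Sigma z'$. By \eqref{eq:k}, $\epsilon_i(x_0)=(-1)^{r_i(z)}$. So the assertion holds for $(x_0,x_0')\in\cB_j$. For a general pair, the joining line and (a) give $\epsilon_i(x')\epsilon_i(x_0)=\epsilon_i(x)\epsilon_i(x_0')$.

(c) Suppose that $j\sim i$ is fixed and not orthogonal. Then $x_0$ and $x_0'$ lie on a $j$-line contained in $X$, while $\epsilon_i(x_0)\ne\epsilon_i(x_0')$. This contradicts (a). Finally, the fixed vertices form a connected subdiagram.
\end{proof}

\begin{defn}\label{def:orth}
The variety $X$ is \emph{of orthogonal type} if all vertices are orthogonal.
\end{defn}

By Lemmas \ref{lem:type} and \ref{lem:parity}, this holds for exactly one sign if there is a fixed vertex. We assume it from now on, except in Proposition \ref{prop:E8}.

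\begin{lemma}\label{lem:return}
Let $\bi$ be a word of length two, or a permutation of $(i,i,j)$ with $i\sim j$. Suppose a chain lies in $\cB_\bi\setminus\cB_\bi^\circ$. Then two positions of $\bi$ carry letters $l$ and $\tau l$. The ends of the chain are equal in the first case, and lie in $\cB_m$ in the second case, where $m$ is the remaining letter.
\end{lemma}

\begin{proof}
Let $\nu'=\dim N\le\nu$. Computing $\dim x^0-\dim x^r$ in two ways shows that $\nu-\nu'$ is $\tau$-invariant. A fixed vertex that occurs once in $\bi$ occurs once in $\nu'$. It remains to show that a fixed vertex $i$ occurring twice does not have multiplicity one in $\nu'$.

Let $V^0,V^1,V^2$ be the successive values of $V_i$. If $V^0\cap V^1\ne V^1\cap V^2$, then $V^0+V^1\ne V^1+V^2$ by \eqref{eq:comp}. So $V^0\cap V^2$ has codimension two.

Suppose instead that the two hyperplanes are equal. If the two $i$-steps are consecutive, they lie on the same $i$-line, and $V^2=V^0$. If $\bi=(i,j,i)$, the common hyperplane contains the image of $V_j(x^1)$. By Lemma \ref{lem:chain} the last two steps can then be interchanged, and we return to the previous case.
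\end{proof}

\subsection{Generators of the homomorphism}
For a vertex that is not fixed, put $\epsilon_i=(-1)^{r_i}$. Along $\cB_j$ this function is multiplied by $(-1)^{c_{ij}+c_{\tau i,j}}$. Colour the vertices black and white so that:
\begin{itemize}
\item adjacent vertices have different colours if both are fixed or neither is;
\item $\tau$ changes the colour of every vertex that is not fixed;
\item a fixed vertex with a neighbour that is not fixed is black;
\item a vertex with $\beta_i=1$ is white.
\end{itemize}
This is possible for every $(I,\tau)$, by inspection. Put $\eta_i=-\epsilon_i$ for black $i$, and $\eta_i=1$ for white $i$. For a word, put $\eta_\bi=\prod_k\eta_{i_k}(x^{k-1})$, which is a function of $x^0$. The transformation rules of the $\epsilon_i$ give $\eta_{ij}=(-1)^{c_{ij}}\eta_{ji}$, and
\begin{equation}\label{eq:eta}
\begin{aligned}
&\eta_{ii}=1,\quad \eta_{iij}=\eta_j&&\text{if }\tau i=i,\\
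&\eta_{i,\tau i}=-\epsilon_i&&\text{if }c_{i,\tau i}=0,\\
&\eta_{i,\tau i}=(-1)^{\beta_{\tau i}}\epsilon_i,\quad \eta_{i,i,\tau i}=-\eta_i\eta_{i,\tau i}&&\text{if }i\sim\tau i .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:sqrt}
There are $G\times\C^*$-equivariant line bundles $\mathcal D$ on $X$ and $\mathcal N_i$ on $\cB_i$ such that $\mathcal N_i^2\cong(\det T_i)^{-1}\otimes\mathcal D_x\otimes\mathcal D_{x'}^{-1}$.
\end{lemma}

\begin{proof}
We first show that $\det C_i^*$ is a square when $i$ is fixed. Since $\dim\cB_i=\dim X$, the locus $k_i\ge k$ has codimension at least $k-1$. We may therefore discard the locus $k_i\ge3$.

On a component with $\epsilon_i=-1$, the map $p$ is then an isomorphism. So $T_i=0$, which gives $\det C_i^*=(q\cL)^2$.

On a component with $\epsilon_i=1$, the variety $\cB_i$ is a $\PP^1$-bundle over a smooth divisor $D$. Near $D$, the map $U_i/q^{-1}V_i\to qV_i$ is equivalent to a $2\times2$ matrix $A$, and $\cB_i$ is the scheme $\{\lambda A=0\}$ with $\lambda\in\PP^1$. This scheme is the reduced divisor $D\times\PP^1$. So $A$ is a local equation of $D$ times an invertible matrix, and $\det C_i^*=\mathcal O(2D)$.

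Now write the set of vertices that are not fixed as $I_+\sqcup\tau I_+$, with $I_+$ connected. Let $\mathcal D$ be the product of the following line bundles:
\begin{itemize}
\item $\det\Hom(W_i,V_i)$ for each $i\in I_+$;
\item $\det\Hom(V_j,V_i)$ for each edge $\{i,j\}$ meeting $I_+$, labelled so that $i\in I_+$;
\item $\det S^2V_i$, if there is $i\in I_+$ with $i\sim\tau i$.
\end{itemize}
Along $\cB_i$, the class $V_i$ loses $\cL$ and $V_{\tau i}$ gains $\cL^{-1}$. For $i\in I_+$, both $\mathcal D_x\otimes\mathcal D_{x'}^{-1}$ and $\det T_i$ are therefore equal to $\det(\cL U_i^*)$ modulo squares. For fixed $i$, both are squares. The case $i\in\tau I_+$ follows by transposition, since $\det TX$ is a power of $q$.
\end{proof}

We define
\[
\mathscr B_{i,r}=\eta_i\,[\mathcal N_i\otimes\cL^{-r}]\in K^{G\times\C^*}(\cZ),\qquad
\Phi_i(u)=\frac{\bigwedge_{-qu}C_i^*}{\bigwedge_{-q^{-1}u}C_i^*}\in K^{G\times\C^*}(X)[[u]] .
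\]

\section{The affine $\imath$-quantum group}

\subsection{The algebra $\tU$}
We use the Drinfeld presentation in generating function form; see \cite{LW} for $\tau=\mathrm{id}$, and \cite[Theorem 4.6]{LWZ2}, \cite{LWZ1}, \cite[Theorem 4.9]{LPWZ} otherwise. We set the central generator $C$ equal to $1$. In the Serre relations we have used \eqref{R1} and \eqref{R2} to move the factors $\K$ and $\Theta$ to the left. Put
\begin{gather*}
B_i(u)=\sum_{r\in\mathbb Z}B_{i,r}u^r,\qquad \Theta_i(u)=1+(q-q^{-1})\sum_{m>0}\Theta_{i,m}u^m,\qquad \Delta(u)=\sum_{k\in\mathbb Z}u^k,\\
\mathbb S_{ij}=\Sym\big(B_i(u_1)B_i(u_2)B_j(v)-[2]B_i(u_1)B_j(v)B_i(u_2)+B_j(v)B_i(u_1)B_i(u_2)\big).
\end{gather*}
Here $\Sym$ is the sum over the two orderings of $u_1,u_2$. Each fraction below is expanded in powers of the argument of the adjacent $\Theta$.

\begin{defn}
The $\C(q)$-algebra $\tU$ is generated by $B_{i,r}$, $\Theta_{i,m}$ and $\K_i^{\pm1}$. The elements $\Theta_{i,m}$ and $\K_j$ all commute, and
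\begin{align}
\K_iB_j(v)&=q^{c_{\tau i,j}-c_{ij}}B_j(v)\K_i,\label{R1}\\
B_j(v)\Theta_i(u)&=\frac{(1-q^{c_{ij}}u/v)(1-q^{-c_{\tau i,j}}uv)}{(1-q^{-c_{ij}}u/v)(1-q^{c_{\tau i,j}}uv)}\,\Theta_i(u)B_j(v).\label{R2}
\end{align}
If $c_{ij}=0$, then
\begin{equation}\label{R3}
[B_i(u),B_j(v)]=\delta_{j,\tau i}\frac{\Delta(uv)}{q-q^{-1}}\big(\K_{j}\Theta_i(u)-\K_i\Theta_{j}(v)\big).
\end{equation}
If $c_{ij}\ne0$, then $(q^{c_{ij}}u-v)B_i(u)B_j(v)+(q^{c_{ij}}v-u)B_j(v)B_i(u)$ equals
\begin{equation}\label{R4}
\begin{cases}
\dfrac{q^{-2}\Delta(uv)}{q-q^{-1}}\K_i\big((q^2u-v)\Theta_i(v)+(q^2v-u)\Theta_i(u)\big)&\text{if }j=\tau i=i,\\[2ex]
\dfrac{\Delta(uv)}{1-q^2}\big((u-qv)\K_i\Theta_j(v)+(v-qu)\K_j\Theta_i(u)\big)&\text{if }j=\tau i\ne i,\\[1ex]
0&\text{if }j\ne\tau i.
\end{cases}
\end{equation}
If $i\sim j$, then $\mathbb S_{ij}=0$ when $\tau i\notin\{i,j\}$. When $\tau i=i$,
\begin{equation}\label{R5}
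\mathbb S_{ij}=-q^{-1}\Delta(u_1u_2)\Sym\frac{(1-q^{-2}u_2^2)\K_i\Theta_i(u_2)}{(1-qu_2/v)(1-q^{-1}u_2v)}B_j(v).
\end{equation}
When $\tau i=j$,
\begin{multline}\label{R6}
\mathbb S_{ij}=-[2]\Sym\Delta(u_2v)\Big(\frac{q(1-qv^2)\K_i\Theta_j(v)}{(1-qv/u_1)(1-q^2u_1v)}\\
+\frac{q^{-2}(1-qu_2^2)\K_j\Theta_i(u_2)}{(1-q^{-2}u_2/u_1)(1-q^{-1}u_1u_2)}\Big)B_i(u_1).
\end{multline}
\end{defn}

The constant terms of these relations are the relations of the $\imath$-quantum group of finite type, with generators $B_{i,0}$ and $\K_i^{\pm1}$.

\subsection{Relations in equivariant Chow groups}
Let $T$ be a maximal torus of $G\times\C^*$. We work in the completed $T$-equivariant Chow group of $\cZ$ with complex coefficients, and put $\hbar=c_1(q)$. Let $\la t\ra$ denote either $t$ (the \emph{rational case}) or $e^{t/2}-e^{-t/2}$ (the \emph{trigonometric case}). For a K-theory class $E$, let $\la E\ra$ be the product of $\la t\ra$ over its Chern roots. Put $\mathsf m=\la4\hbar\ra/\la2\hbar\ra$, which is $2$ or $[2]$.

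Let $\cR$ be the ring of formal power series in $\hbar$ and in the components of the Chern characters of the $C_l$, subject only to $C_{\tau l}=-C_l^*$. It acts by left convolution. Put $z=c_1(\cL)$, and let $P_i(f)$ be the image in $\cZ$ of
\[
f(z)\cdot\prod_{t\text{ root of }T_i}\frac{t}{\la t\ra}\ \cap[\cB_i].
\]
Define $P_\bi(z_1^{n_1}\cdots z_r^{n_r})=P_{i_1}(z^{n_1})\star\dots\star P_{i_r}(z^{n_r})$, and extend to $\cR[[z_1,\dots,z_r]]$. In a word of length two we call the variables $z,w$, with $z$ attached to $i$ and $w$ to $j$ when $i\ne j$. In a permutation of $(i,i,j)$, the variables $z_1,z_2$ belong to the letters $i$, in order, and $w$ belongs to $j$. Set
\[
\psi_i(z)=\la q\cL C_i^*\ra,\quad \phi_i(z)=\frac{\psi_i(z)}{\psi_i(z-2\hbar)},\quad \chi_i(z)=\frac{\psi_i(z)}{\la E_i\ra},\quad \Xi_i(z)=\chi_i(z)\chi_{\tau i}(-z).
\]
By \eqref{eq:dual},
\begin{equation}\label{eq:psi}
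\psi_i(z)\psi_{\tau i}(-z-2\hbar)=(-1)^{r_i}.
\end{equation}
Thus $\Xi_i=\epsilon_i\phi_i\la\hbar+2z\ra^{\beta_i}\la\hbar-2z\ra^{\beta_{\tau i}}$ when $\tau i\ne i$. We write $\Res_z$ for the coefficient of $z^{-1}$, after expanding every $(z+t)^{-1}$ in powers of $z^{-1}$.

\begin{prop}\label{prop:rel}
The following hold in both the rational and the trigonometric case.

{\rm(a)} For $i\ne j$ and any $f$,
\[
P_{ij}(\la w-z+\hbar\ra^{-c_{ij}}f)-P_{ji}(\la z-w+\hbar\ra^{-c_{ij}}f)=\frac{\delta_{j,\tau i}}{\la2\hbar\ra}\Res_z\Xi_i(z)f(z,-z).
\]

{\rm(b)} For symmetric $g$,
\[
P_{ii}(\la z-w+2\hbar\ra g)=-\frac{\delta_{i,\tau i}}{2\la2\hbar\ra}\Res_z\la2z\ra\phi_i(z)g(z,-z).
\]

{\rm(c)} For $i\sim j$ and $g(z_1,z_2,w)$ symmetric in $z_1,z_2$, the class $P_{iij}(g)+\mathsf mP_{iji}(g)+P_{jii}(g)$ equals
\[
\begin{cases}
\dfrac12P_j\Big(\Res_z\dfrac{\la2z\ra\phi_i(z)g(z,-z,w)}{\la z-w+\hbar\ra\la z+w-\hbar\ra}\Big)&\text{if }\tau i=i,\\[2.5ex]
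\mathsf m\,P_i\Big(\Res_s\dfrac{\Xi_i(s)g(z,s,-s)}{\la s+z-\hbar\ra\la s-z-2\hbar\ra}\Big)&\text{if }\tau i=j,\\[1.5ex]
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

The divisions by $\hbar$ take place in $\cR$. The proof is given in the appendix.

\subsection{K-theoretic approach to $\tU$}

\begin{theorem}\label{thm:main}
There is an algebra homomorphism $\tU\to\underline K(\cZ)$ with $B_{i,r}\mapsto\mathscr B_{i,r}$ and
\[
\begin{aligned}
\K_i&\mapsto-q,&\Theta_i(u)&\mapsto\frac{1-u^2}{1-q^{-2}u^2}\,\Phi_i(u)&&\text{if }\tau i=i,\\
\K_i&\mapsto q^{r_i+\beta_i},&\Theta_i(u)&\mapsto\Big(\frac{1-q^{-1}u^2}{1-qu^2}\Big)^{\beta_{\tau i}}\Phi_i(u)&&\text{if }\tau i\ne i.
\end{aligned}
\]
\end{theorem}

\begin{proof}
Classes on the diagonal commute, and \eqref{R1}, \eqref{R2} follow from \eqref{eq:shift}.

For the other relations we pass to Chow groups. Compose restriction to $T$ with the equivariant Riemann--Roch map \cite{EG}, and divide by the Todd class of the first factor $X$. The result is an algebra homomorphism $\mathrm{RR}$, by the argument of \cite[Theorem 5.11.11]{CG}.

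The kernel of $\mathrm{RR}$ is torsion. Indeed, restriction to $T$ is injective. By the localization theorem \cite{Th}, every class in $K^T(\cZ)$ has a nonzero multiple coming from $\cZ^T$. On $\cZ^T$ the Riemann--Roch map is injective. The equivariant Chow group of $\cZ^T$ is torsion free, so it injects into that of $\cZ$ by localization. Finally, a class killed by a nonzero element of $R(T)$ is killed by its norm in $R(G\times\C^*)$.

It therefore suffices to check the relations after applying $\mathrm{RR}$. By Lemma \ref{lem:sqrt}, in the trigonometric case,
\[
\mathrm{RR}(\mathscr B_{i,r})=\eta_i\,\mathrm{ch}(\mathcal D)^{1/2}\star P_i(e^{-rz})\star\mathrm{ch}(\mathcal D)^{-1/2}.
\]
The conjugation can be ignored. Multiply a product of currents of type $\bi$ by a Laurent polynomial $f$, and take the constant term. The result is $\eta_\bi P_\bi(f)$, with $u=e^z$ and $v=e^w$.

Each residue in Proposition \ref{prop:rel} is now that of a rational function $F(u)$. Its poles in $\C^*$ are exponentials of linear forms in $\hbar$, the Chern roots and the remaining variable. By the residue theorem, $\Res F$ is the constant term of $F^--F^+$, where $F^+$ and $F^-$ are the expansions at $0$ and $\infty$. We have
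\[
\phi_i^+=q^{-r_i}\Phi_i(u),\qquad \phi_i^-=q^{r_i}\Phi_{\tau i}(u^{-1}),
\]
and
\[
\la w-z+\hbar\ra=\frac{qv-u}{(quv)^{1/2}},\qquad \la z-w+2\hbar\ra=\frac{q^2u-v}{q(uv)^{1/2}}.
\]
Since $\eta_{ij}=(-1)^{c_{ij}}\eta_{ji}$, the left sides of (a), (b), (c) become multiples of the left sides of \eqref{R3}--\eqref{R6}. This proves all relations whose right side is zero. Three cases remain, and in each we use \eqref{eq:eta}.

\emph{The case $c_{i,\tau i}=0$.} Here $\eta_{i,\tau i}\Xi_i=-\phi_i$. Also $\phi_i^+=\K_{\tau i}\Theta_i(u)$ and $\phi_i^-=\K_i\Theta_{\tau i}(u^{-1})$. So (a) is \eqref{R3}.

\emph{The case $\tau i=i$.} Here $\phi_i(u^{-1})=\phi_i(u)$. The functions in (b) and (c) therefore change sign under $u\mapsto u^{-1}$, and $\frac12\Res F$ is the constant term of $-F^+$. Moreover
\begin{gather*}
(1-u^2)\phi_i^+=-q^{-1}(1-q^{-2}u^2)\K_i\Theta_i(u),\\
\la z-w+\hbar\ra\la z+w-\hbar\ra=u^{-1}(1-qu/v)(1-q^{-1}uv).
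\end{gather*}
So (b) is \eqref{R4}, and (c) is \eqref{R5}.

\emph{The case $j=\tau i\sim i$.} The function $Y=q^{1/2}\eta_{ij}\Xi_i$ is $(qu-u^{-1})\phi_i$ if $\beta_i=1$, and $(u-qu^{-1})\phi_i$ if $\beta_i=0$. In both cases
\[
Y^+=(qu-u^{-1})\K_j\Theta_i(u),\qquad Y^-=(u-qu^{-1})\K_i\Theta_j(u^{-1}).
\]
So (a) is $-q$ times \eqref{R4}. With $u_1=e^z$ and $u_2=e^s$, relation (c) says that $\mathbb S_{ij}$ is given by the residue in $u_2$ of
\[
-[2]\,\frac{q^{-2}u_2\,Y(u_2)}{(1-q^{-1}u_1u_2)(1-q^{-2}u_2/u_1)}\,B_i(u_1).
\]
Its two expansions give the two terms of \eqref{R6}.
\end{proof}

\section{Li's conjecture}

Let $H_{\rm top}(\cZ)$ be the part of Borel--Moore homology that has complex dimension $\frac12(\dim X'+\dim X'')$ over each pair of components $X',X''$ of $X$. Conjecture 5.3.4 of \cite{Li19} predicts a nontrivial algebra homomorphism $\mathrm U(\mathfrak k)\to H_{\rm top}(\cZ)$.

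\subsection{Orthogonal type}
The algebra $\mathfrak k$ is generated by $b_i=f_i+e_{\tau i}$ and by the commuting elements $\mathsf h_i=h_{\tau i}-h_i=-\mathsf h_{\tau i}$. They satisfy
\begin{equation}\label{eq:k-rel}
\begin{aligned}
[\mathsf h_i,b_j]&=(c_{ij}-c_{\tau i,j})b_j,\\
[b_i,b_j]&=\delta_{j,\tau i}\mathsf h_i&&\text{if }c_{ij}=0,\\
[b_i,[b_i,b_j]]&=\delta_{i,\tau i}b_j-4\delta_{j,\tau i}b_i&&\text{if }i\sim j.
\end{aligned}
\end{equation}
These are defining relations. Indeed, modulo shorter words the $b_i$ satisfy the Serre relations of $\mathfrak n^-$. So the Lie algebra with this presentation has dimension at most $\dim\mathfrak n^-+\dim\mathrm{span}(\mathsf h_i)=\dim\mathfrak k$.

\begin{theorem}\label{thm:Li}
Let $X$ be of orthogonal type. The assignment $b_i\mapsto\eta_i[\cB_i]$, $\mathsf h_i\mapsto-r_i$ defines an algebra homomorphism $\mathrm U(\mathfrak k)\to H_{\rm top}(\cZ)$. It is nonzero on $\mathfrak k$ if $W\ne0$ and $X\neq\emptyset$.
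\end{theorem}

\begin{proof}
The first relation in \eqref{eq:k-rel} follows from \eqref{eq:shift}. For the others, take $f=g=1$ in the rational case of Proposition \ref{prop:rel}, and use \eqref{eq:eta}. The residues are read off from
\[
\phi_i=1+2\hbar r_iz^{-1}+\cdots,\qquad \Xi_i=2\eta_{i,\tau i}\,z+\cdots\quad(i\sim\tau i).
\]
Now apply the cycle class map. No torsion is discarded in this argument.

If $X\ne\emptyset$, the $\C^*$-action produces a point $x\in X$ with $\pi(x)=0$, that is, with $a=0$. If $V(x)=0$, then $r_i=\dim W_i$, and $r_{\tau i}=-r_i$ forces $W=0$. Otherwise $V(x)$ has a simple quotient, so $k_i(x)>0$ for some $i$. If $\beta_i=0$, then $\cB_i\ne\emptyset$. If $\beta_i=1$, then either $k_{\tau i}(x)>0$ and $\cB_{\tau i}\ne\emptyset$, or $r_i(x)\ne0$ by \eqref{eq:k}.
\end{proof}

\subsection{A counterexample for the other sign}

\begin{prop}\label{prop:E8}
Let $I=E_8$, and let $W$ be a line with a symmetric form, placed at the vertex of the adjoint representation. Then $X$ is the minimal resolution of the $E_8$ singularity. Every algebra homomorphism $\mathrm U(\mathfrak k)\to H_{\rm top}(\cZ)$ vanishes on $\mathfrak k=\mathfrak{so}_{16}$.
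\end{prop}

\begin{proof}
By \eqref{eq:dual}, fixed points lie in the component of $\M$ where all $r_i$ vanish. This component is the minimal resolution. The involution preserves each exceptional curve, since the diagram has no automorphisms. It fixes three points of the central curve, hence the whole curve. Being symplectic, it is then the identity.

Thus $\cZ$ is the union of the diagonal and the $64$ products of two exceptional curves. So $\dim H_{\rm top}(\cZ)=65$. But $\mathfrak{so}_{16}$ is simple of dimension $120$.
\end{proof}

\appendix
\section{The proof of Proposition \ref{prop:rel}}

\subsection{Reduction to the rational case}
Put $\varpi_2(t)=\la t\ra\la t+2\hbar\ra$, $\varpi_0=1$ and $\varpi_{-1}(t)=\la t+\hbar\ra^{-1}$. Define
\[
\zeta_{ij}(z,w)=\frac{\varpi_{c_{ij}}(w-z)}{\varpi_{c_{\tau i,j}}(w+z)},\qquad
\kappa_\bi=\prod_k\chi_{i_k}(z_k)\prod_{k<l}\zeta_{i_ki_l}(z_k,z_l).
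\]
By \eqref{eq:shift}, a step of type $i$ multiplies $\chi_j(w)$ by $\zeta_{ij}(z,w)$. Note that
\begin{equation}\label{eq:cancel}
\zeta_{il}(z,w)\zeta_{\tau i,l}(-z,w)=1 .
\end{equation}
Let $T_\bi$ be the sum of the classes $T_{i_k}$ on $\cB_\bi$. Then $\kappa_\bi=\la T_\bi+r\ra^{-1}$. Hence $P_\bi(f)$ depends only on $F=f\kappa_\bi$, and not on the choice of $\la\cdot\ra$. We denote it by $Q_\bi(F)$. Write $\res$ for the residue at a single pole. We shall prove three statements.

\smallskip
(A1) If $i\ne j$ and $F=\la w-z+\hbar\ra^{-c_{ij}}f\kappa_{ij}=\la z-w+\hbar\ra^{-c_{ij}}f\kappa_{ji}$, then
\[
Q_{ij}(F)-Q_{ji}(F)=\delta_{j,\tau i}\Res_z\res_{w=-z}F .
\]

(A2) If $F=\la z-w+2\hbar\ra g\kappa_{ii}$ with $g$ symmetric, then
\[
Q_{ii}(F)=\tfrac12\delta_{i,\tau i}\Res_z\res_{w=-z}F .
\]

(A3) Let $i\sim j$, and $(F_1,F_2,F_3)=(f_1\kappa_{iij},f_2\kappa_{iji},f_3\kappa_{jii})$. Suppose that $F=F_1+F_2+F_3$ is antisymmetric in $z_1,z_2$. Then $Q_{iij}(F_1)+Q_{iji}(F_2)+Q_{jii}(F_3)$ equals
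\[
\begin{cases}
Q_j\big(\tfrac12\Res_{z_1}\res_{z_2=-z_1}F\big)&\text{if }\tau i=i,\\
Q_i\big(\Res_s\res_{w=-s}(F_1(z,s,w)+F_1(s,z,w)+F_2(s,z,w))\big)&\text{if }\tau i=j,\\
0&\text{otherwise.}
\end{cases}
\]

These statements imply the proposition. Part (a) is (A1). Part (b) is (A2), because for fixed $i$
\begin{equation}\label{eq:resii}
\res_{w=-z}\la z-w+2\hbar\ra\kappa_{ii}=-\la2z\ra\phi_i(z)/\la2\hbar\ra .
\end{equation}
For (c), put $\lambda_a=\la z_a-w+\hbar\ra$ and $\mu_a=\la w-z_a+\hbar\ra$. Then
\[
F=\frac{\kappa_{iij}}{\lambda_1\lambda_2}\,\Omega,\qquad \Omega=f_1\lambda_1\lambda_2+f_2\lambda_1\mu_2+f_3\mu_1\mu_2 .
\]
So $F$ is antisymmetric exactly when $\la z_2-z_1+2\hbar\ra\Omega$ is symmetric. The triple $(g,\mathsf mg,g)$ satisfies this condition, by the elementary identity
\[
\lambda_1\lambda_2+\mathsf m\lambda_1\mu_2+\mu_1\mu_2=\la2\hbar\ra\la z_1-z_2+2\hbar\ra .
\]
For $\tau i=i$, this identity, \eqref{eq:cancel} and \eqref{eq:resii} give the formula in (c). For $\tau i=j$, the residue at $w=-s$ in (A3) is
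\[
\frac{\chi_i(z)\Xi_i(s)g(z,s,-s)}{\la2\hbar\ra\la\hbar-2s\ra}\Big(\mathsf m-\frac{\la s+z+\hbar\ra}{\la s+z-\hbar\ra}\Big(1+\frac{\la s-z+2\hbar\ra}{\la s-z-2\hbar\ra}\Big)\Big).
\]
The bracket equals $\mathsf m\la2\hbar\ra\la\hbar-2s\ra/\big(\la s+z-\hbar\ra\la s-z-2\hbar\ra\big)$, which again gives (c).

Changing $\la\cdot\ra$ multiplies $\kappa_\bi$ by a unit, so (A1)--(A3) do not depend on this choice. From now on $\la t\ra=t$.

\subsection{The quadratic relations}
Proposition \ref{prop:B} and the projective bundle formula give
\begin{equation}\label{eq:push}
p_*\big(f(z)\cap[\cB_i]\big)=\Res_zf(z)\chi_i(z)-\tfrac12\delta_{i,\tau i}\,\epsilon_if(-\hbar).
\end{equation}
For $\tau i\ne i$ this is immediate. For fixed $i$, the class $(2z+2\hbar)\cap[\cB_i]$ is the refined class of the zero scheme $\cG_i$. This proves the formula when $z+\hbar$ divides $f$. The case $f=1$ is Lemma \ref{lem:parity}(a).

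\emph{Proof of {\rm(A1)}.} By Lemma \ref{lem:chain}, $\cB_{ij}^\circ$ and $\cB^\circ_{ji}$ are closed subschemes of $\cB(\alpha_i+\alpha_j)$. By Lemma \ref{lem:clean}, both are transversal intersections. They coincide if $c_{ij}=0$.

If $i\sim j$, their scheme-theoretic intersection is the locus where $N$ is semisimple. On $\cB_{ij}^\circ$ it is the zero scheme of the arrow $N_i\to qN_j$, whose class is $w-z+\hbar$. On $\cB^\circ_{ji}$ it is the zero scheme of the opposite arrow, whose class is $z-w+\hbar$. Away from common components, these two divisors are the same cycle. On a common component we have $T_{ij}=T_{ji}$. Since always $T_{ij}-qN_j/N_i=T_{ji}-qN_i/N_j$, the two classes agree there too.

By Lemma \ref{lem:return}, $Q_{ij}(F)-Q_{ji}(F)$ is thus zero if $j\ne\tau i$, and comes from the diagonal if $j=\tau i$. In the second case it is determined by its direct image in $X$. By \eqref{eq:push}, this image is the difference of the two iterated residues of $F$. That difference is
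\[
\Res_z(\res_{w=-z}+\res_{w=-z-2\hbar})F .
\]
The second residue has no poles in $z$, by \eqref{eq:psi}, so it does not contribute.

\emph{Proof of {\rm(A2)}.} The scheme $\cB_{ii}^\circ$ is the bundle $\PP(N)$ over $\cB(2\alpha_i)$, and it is smooth. For $\tau i\ne i$, smoothness of the base was shown in the proof of Proposition \ref{prop:B}. For fixed $i$, a chain in $\cB_{ii}^\circ$ is a point $x^1$ with two distinct quotients $S_i$. So $\cB_{ii}^\circ$ is open in a $\PP^1\times\PP^1$-bundle over $\fP_i^{(2)}\times_\M X$. The latter is smooth, being a fixed scheme in a Grassmann bundle over $\fP_i^{(4)}$.

By Lemma \ref{lem:clean}, the excess class is $w-z+2\hbar$. Its product with $(z-w+2\hbar)g$ is symmetric, so its direct image along $\PP^1$ vanishes. This finishes the proof if $\tau i\ne i$.

For fixed $i$, the class $Q_{ii}(F)$ comes from the diagonal. We apply \eqref{eq:push} twice, with
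\[
\kappa_{ii}=\frac{\psi_i(z)\psi_i(w)(w-z)(w-z+2\hbar)}{(2z+2\hbar)(2w+2\hbar)(z+w)(z+w+2\hbar)} .
\]
The two terms linear in $\epsilon_i$ are $\mp\frac12\epsilon_i\Res_z\chi_i(z)(z+3\hbar)g(z,-\hbar)$, and they cancel. The term in $\epsilon_i^2$ is $\frac12\hbar g(-\hbar,-\hbar)$. Since $F$ is antisymmetric, the remaining term is
\[
\tfrac12\Res_z(\res_{w=-z}+\res_{w=-z-2\hbar})F.
\]
By \eqref{eq:psi}, the second pole contributes
\[
\frac12\Res_z\frac{z(z+2\hbar)}{\hbar(z+\hbar)}\,g(z,-z-2\hbar)=-\frac12\hbar g(-\hbar,-\hbar).
\]
This cancels the term in $\epsilon_i^2$, and (A2) follows.

\subsection{The Serre relations in top degree}

\begin{lemma}\label{lem:top}
Let $i\sim j$. The cycle $S=P_{iij}(1)+2P_{iji}(1)+P_{jii}(1)$ equals $[\cB_j]$ if $\tau i=i$, equals $4\eta_{ij}[\cB_i]$ if $\tau i=j$, and is zero otherwise.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:clean}, the images of the three schemes of chains have at most the middle dimension $d$. We compute the multiplicity in $S$ of an irreducible subvariety $\Gamma$ of dimension $d$ in these images.

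\emph{Step 1: $\Gamma$ meets $\cB(2\alpha_i+\alpha_j)$.} Consider the module $N$ at a general point of $\Gamma$. The preprojective relations force one of its two arrows to vanish.

Suppose the other arrow is nonzero. By Lemma \ref{lem:chain}, the fibres of $\cB_{iij},\cB_{iji},\cB_{jii}$ are then $(\PP^1,\mathrm{pt},\emptyset)$ or $(\emptyset,\mathrm{pt},\PP^1)$, as schemes. By Lemma \ref{lem:clean}, a point contributes $1$. Along a fibre $\PP^1$ the scheme has dimension $d+1$, which equals the dimension of its tangent space. So it is smooth there, and it contributes $\deg T^*\PP^1=-2$. The multiplicity is therefore zero.

Both arrows cannot vanish. If they did, $\cB_{iij}$ and $\cB_{iji}$ would both be generically the smooth bundle $\PP(N_i)$ over $\Gamma$, with the same excess bundle. Then $T_{iij}$ and $T_{iji}$ would have the same degree on a fibre. But by \eqref{eq:shift} their difference is $qN_j/\ell-q\ell/N_j$, where $\ell\subset N_i$ is the tautological line. This class has degree $2$.

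By Lemma \ref{lem:return}, it remains to treat the components of $\cB_j$ when $\tau i=i$, and those of $\cB_i$ when $\tau i=j$.

\emph{Step 2: $\tau i=i$.} We claim that $k_i(x),k_i(x')\le1$ at a general point of $\cB_j$. Suppose that $k_i(x')$ has a constant value $k\ge2$ on an open subset $L\subset\cB_j$. Choose $(x',x'')\in\cB_i$. The fibre of $\cB_i$ over $x''$ is $\PP^{k-1}$, so there is $\theta\ne0$ with $(\theta,0)\in T\cB_i$.

Over $L$, the pullback of $\cB_i$ is a projective bundle. So each $(\theta_0,\theta_1)\in TL$ extends to some $(\theta_1,\theta_2)\in T\cB_i$, and isotropy gives $\omega(\theta,\theta_1)=0$. As $L$ is Lagrangian, $(0,\theta)\in TL$. Thus $\theta$ moves only $V_i$, and also moves only $V_j$ and $V_{\tau j}$. This is a contradiction. The bound for $x$ follows by transposition.

By Lemma \ref{lem:parity}(b), one of the two numbers is $1$ and the other is $0$. Say $k_i(x)=1$. Then $\cB_{iji}$ and $\cB_{jii}$ have empty fibre, and $\cB_{iij}$ has one reduced point. The other case is symmetric, so the multiplicity is $1$.

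\emph{Step 3: $\tau i=j$.} Let $\Gamma\subset X'\times X''$ be a component of $\cB_i$. Transposition exchanges the assertions for $(i,j)$ and $(j,i)$. So we may assume that $n=\dim\Gamma-\dim X'$ is positive, or that $n=0$ and $\beta_i=0$. The fibres of $p$ over $X'$ are then nonempty projective spaces or quadrics of positive dimension. They are connected, so $\Gamma=p^{-1}(X')$. By \eqref{eq:push}, $p_*(z^n\cap[\Gamma])=2^{\beta_i}[X']$.

The class $\xi=z_1+z_2+w$ equals $\frac12(c_1V(x^0)-c_1V(x^3))$. So it comes from $X\times X$, and it restricts to $z$ on $\cB_i$. It suffices to show that $\xi^nS$ has degree $4\eta_{ij}2^{\beta_i}$ over $X'$.

To compute a degree we may set $\hbar$ and all Chern classes equal to zero. Then $\chi_i(z)=2^{\beta_i}z^{r_i+\beta_i}$ and $\Xi_i(z)=2\eta_{ij}z$. Also $\xi^n\kappa_{iij}=-\xi^n\kappa_{iji}=\xi^n\kappa_{jii}$ is the symmetric function
\[
K=\xi^n\chi_i(z_1)\chi_i(z_2)\chi_j(w)\frac{(z_2-z_1)^2(z_1+z_2)}{\prod_{a=1,2}(z_a+w)^2(w-z_a)} .
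\]
The three terms of $S$ give the iterated residues of $K$ with $w$ taken last, second and first, with coefficients $1,-2,1$. Their sum is $\Res_w$ of the sum of the double residues at $z_1,z_2\in\{w,-w\}$.

The point $(w,w)$ contributes $0$. Each of $(w,-w)$ and $(-w,w)$ contributes $\eta_{ij}w^n\chi_i(w)$. The point $(-w,-w)$ contributes $-2\eta_{ij}(-w)^n\chi_i(-w)$. The total is $4\eta_{ij}\Res_ww^n\chi_i(w)=4\eta_{ij}2^{\beta_i}$.
\end{proof}

\subsection{The proof of (A3)}
Call a triple $(f_1,f_2,f_3)$ \emph{admissible} if it satisfies the hypothesis of (A3). Both sides of (A3) are additive in the triple. They agree on the following admissible triples:
\begin{itemize}
\item[(i)] $(\mu_2f,-\lambda_2f,0)$ and $(0,\mu_1f,-\lambda_1f)$, for any $f$;
\item[(ii)] $((z_1-z_2+2\hbar)g,0,0)$ and $(0,0,(z_1-z_2+2\hbar)g)$, for $g$ symmetric in $z_1,z_2$;
\item[(iii)] $(\varphi,2\varphi,\varphi)$, for $\varphi\in\cR[[\xi]]$, where $\xi=z_1+z_2+w$.
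\end{itemize}

For (i) and (ii), apply (A1) or (A2) to two consecutive letters, and use \eqref{eq:cancel}. In (i) the functions are $(F_1,-F_1,0)$ and $(0,F_2,-F_2)$. The right side of (A3) is then zero if $\tau i\neq j$. If $\tau i=j$, it reduces to the residue of $F_1(z,s,w)$ or of $F_2(s,z,w)$, which is the term given by (A1). In (ii) the only nonzero function is antisymmetric. The right side is then zero if $\tau i\ne i$, and is the term given by (A2) if $\tau i=i$.

For (iii), the class $\varphi$ comes from $X\times X$, so it factors out of both sides. For $\varphi=1$, the right side was evaluated above: it is the right side of Proposition \ref{prop:rel}(c) with $g=1$. This is the value found in Lemma \ref{lem:top}.

It remains to show that every admissible triple is a sum of these. Modulo $\lambda_2$ and $\mu_1$ we have $\xi=3w$, so every series is congruent to a series in $\xi$. Subtracting triples (iii) and (i), we may assume that $f_2=0$.

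Every series has the form $(z_1-z_2+2\hbar)g+g'$ with $g,g'$ symmetric. Subtracting triples (ii), we may therefore assume that $f_1$ and $f_3$ are symmetric. Then both $\Omega$ and $(z_2-z_1+2\hbar)\Omega$ are symmetric, so $\Omega=0$. That is, $f_1\lambda_1\lambda_2=-f_3\mu_1\mu_2$.

The ring $\cR[[z_1,z_2,w]]$ is a domain, in which the four linear forms are distinct primes. So the triple is $(\mu_1\mu_2f,0,-\lambda_1\lambda_2f)$ for some $f$. It is the sum
\[
(\mu_2\mu_1f,-\lambda_2\mu_1f,0)+(0,\mu_1\lambda_2f,-\lambda_1\lambda_2f)
\]
of two triples of type (i). This proves (A3) and Proposition \ref{prop:rel}. \qed

\end{document}
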